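\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Spectra of non-commutative rings]%
{Primitive and prime spectra of non-commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


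\begin{abstract}
We prove that every distributive algebraic lattice is isomorphic to the
lattice of semiprimitive ideals of a ring. This follows from a complete
description of primitive spectra: every $T_0$ space is the primitive spectrum
of a ring, and the ring can be chosen unital exactly when the space is compact.
We also prove that the prime spectra of countable rings, not necessarily
unital, are exactly the quasi-Polish spaces. Finally, the congruence lattice of
the free bounded lattice on $\aleph_2$ generators in the variety of $M_3$,
which is not the ideal lattice of any ring, is the lattice of semiprime ideals
of a ring with a polynomial identity.
\end{abstract}

\maketitle

\section*{Introduction}

Congruence lattices of lattices and ideal lattices of von Neumann regular rings
are distributive and algebraic. Much work has gone into the converse
statements, and both are now known to fail. On the side of rings, a
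distributive algebraic lattice is the ideal lattice of a regular ring if it has
countably many compact elements (Bergman \cite{Berg}, see \cite{GoWe}), if it
has $\aleph_1$ of them (Wehrung \cite{We00}), or if they form a sublattice
(R\r{u}\v{z}i\v{c}ka \cite{Ruzi}). However, Plo\v{s}\v{c}ica, T\r{u}ma, and
Wehrung \cite{PTW} proved that no regular ring represents the congruence
lattice of a free lattice on $\aleph_2$ generators in a non-distributive
variety. By \cite{RTW}, no ring at all does. On the side of lattices, the
Congruence Lattice Problem was solved negatively in \cite{We07}. The
semilattices of finitely generated ideals of rings do not even admit an
axiomatization in infinitary logic \cite{We21}.

The ideal lattice of a regular ring is distributive because all its ideals are
intersections of primitive ideals. In an \emph{arbitrary} ring, the
intersections of primitive ideals form a distributive lattice, namely the
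lattice of open sets of Jacobson's structure space \cite{Jaco45}. The same
holds for intersections of prime ideals and the prime spectrum. Thus the
representation problem extends naturally to all rings, and it becomes the
question of which topological spaces are spectra.

For commutative unital rings, the answer is due to Hochster \cite{Hoch}: the
prime spectra are the spectral spaces, and the primitive (that is, maximal)
spectra are the compact $T_1$ spaces. Prime spectra of non-commutative rings
need not be spectral, see for instance \cite{KlTr}. The positive results
quoted above produce only spaces with a basis of compact open sets. To our
knowledge, neither kind of spectrum has been characterized in the
non-commutative case.

In this paper we solve the problem completely for primitive spectra
(Theorem~\ref{T:Prim}): \emph{every $T_0$ space occurs, and every compact $T_0$
space occurs for a unital ring}. In particular, \emph{every distributive
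algebraic lattice, of any cardinality, is the lattice of semiprimitive ideals
of a ring} (Corollary~\ref{C:AllDistr}). This applies to the counterexamples
of \cite{PTW} and \cite{We07}. For prime spectra we solve the countable case
(Theorem~\ref{T:Spec}): \emph{the prime spectra of countable rings are exactly
the quasi-Polish spaces} of de~Brecht \cite{deBr}. So the real line, the
Hilbert cube, and the space of irrationals are prime spectra. We do not obtain
a description of the prime spectra of uncountable rings. We do show that the
obstruction of \cite{PTW} disappears there: for every bounded lattice $L$ in
the variety generated by $M_3$, the lattice $\Con L$ is the lattice of
semiprime ideals of a ring with a polynomial identity (Theorem~\ref{T:M3}).

The proofs run as follows. For primitive spectra, we replace each point of the
space by infinitely many closed points, realize the resulting $T_1$ space by a
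commutative ring in the manner of Hochster, and merge the copies again by a
locally finite group of automorphisms. The idea that primitive ideals of a
crossed product should correspond to orbit closures goes back to Effros and
Hahn \cite{EfHa}; in our situation it reduces to Nakayama's Lemma. For prime
spectra, we start from a regular ring and erase all points outside a given
$G_\delta$ set by making the ring nilpotent there. The tool is the standard
limit of triangular matrix algebras, familiar in operator theory \cite{Powe}.
For $M_3$, we use three idempotent $2\times2$ matrices, any two of which are
simultaneously triangular.

\section*{Notation and terminology}

Rings are associative, but they need not have a unit. Ideals are two-sided, and
$\langle a\rangle$ is the ideal generated by $a$. A proper ideal $P$ of $R$ is
\emph{prime} if $IJ\subseteq P$ implies $I\subseteq P$ or $J\subseteq P$ for
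all ideals $I$, $J$; equivalently, $aRb\subseteq P$ implies $a\in P$ or
$b\in P$. It is \emph{primitive} if it is the annihilator of a simple left
module $M$ (simplicity includes $RM\neq0$). An ideal is \emph{semiprime}
(resp., \emph{semiprimitive}) if it is an intersection of prime (resp.,
primitive) ideals; the empty intersection is $R$.

The \emph{prime spectrum} $\Spec R$ is the set of prime ideals, with the open
sets $D(I)=\{P\mid I\not\subseteq P\}$ for ideals $I$. The \emph{primitive
spectrum} $\Prim R$ is the subspace of primitive ideals.

Compact spaces are not assumed to be Hausdorff. We write $\Op(X)$ for the
lattice of open sets of a space $X$, and call a lattice \emph{spatial} if it is
isomorphic to some $\Op(X)$. We write $\Con L$ for the congruence lattice of a
lattice $L$. Throughout, $k$ is an arbitrary field.

\section{Spectra of rings; quasi-Polish spaces}

This section collects the background that we need. The following facts are
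classical, see \cite{Jaco64}.

\begin{proposition}\label{P:Basic}
Let $R$ be a ring.
\begin{itemize}
\item[\rm(a)] The lattice of semiprime ideals of $R$ is isomorphic to
$\Op(\Spec R)$, and the lattice of semiprimitive ideals to $\Op(\Prim R)$.
\item[\rm(b)] Both spectra are $T_0$. They are compact if $R$ is unital.
\item[\rm(c)] For an ideal $I$, the map $P\mapsto P\cap I$ is a homeomorphism
from $D(I)$ onto $\Spec I$, and from $D(I)\cap\Prim R$ onto $\Prim I$.\qed
\end{itemize}
\end{proposition}

Every distributive algebraic lattice is spatial. Indeed, each of its elements
is a meet of meet-irreducible elements, and these are meet-prime by
distributivity. We call the space of meet-irreducible elements other than the
top the \emph{spectrum} of the lattice. Its open sets are the sets
$\{p\mid a\not\leq p\}$.

If $A$ is a regular ring, then
\begin{equation}\label{Eq:Reg}
IJ=I\cap J\qquad\text{for all ideals $I$, $J$ of $A$},
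\end{equation}
and every ideal is semiprimitive. Hence $\Spec A$ is the spectrum of the ideal
lattice of $A$. We shall use the following theorem of Bergman \cite{Berg}; a
published proof can be found in \cite{GoWe}.

\begin{theorem}\label{T:Berg}
Every distributive algebraic lattice with countably many compact elements is
isomorphic to the ideal lattice of a locally matricial, and thus regular,
$k$-algebra of countable dimension.\qed
\end{theorem}

Give the power set $\Pow(\omega)$ the topology with basic open sets
$\{x\mid F\subseteq x\}$, for finite $F\subseteq\omega$.

\begin{definition}\label{D:QP}
(see \cite{deBr}) A space is \emph{quasi-Polish} if it is homeomorphic to a
subspace of $\Pow(\omega)$ of the form
\begin{equation}\label{Eq:QP}
\{x\mid\text{for all $i<\omega$, $F_i\subseteq x$ implies $x\in V_i$}\},
\end{equation}
where the $F_i$ are finite subsets of $\omega$ and the $V_i$ are open.
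\end{definition}

It is proved in \cite{deBr} that these are exactly the second countable spaces
admitting a complete quasi-metric. They are Baire spaces, and they include all
Polish spaces and all second countable, locally compact, sober spaces. An open
subspace of a quasi-Polish space is obviously quasi-Polish.

\begin{proposition}\label{P:Nec}
The prime spectrum of a countable ring is quasi-Polish.
\end{proposition}

\begin{proof}
The map $P\mapsto R\setminus P$ is a topological embedding of $\Spec R$ into
$\Pow(R)$. Its range consists of the nonempty sets $x$ with $0\notin x$ such
that, for all $a,b\in R$,
\begin{itemize}
\item[(i)] $a-b\in x$ implies that $a\in x$ or $b\in x$;
\item[(ii)] $ab\in x$ implies that $a\in x$ and $b\in x$;
\item[(iii)] $a,b\in x$ implies that $arb\in x$ for some $r\in R$.
\end{itemize}
These are countably many conditions of the kind allowed in \eqref{Eq:QP}.
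\end{proof}

The topological content of the next lemma is known: quasi-Polish spaces are
$G_\delta$ subsets of countably based algebraic domains \cite{BGJL}. We give
the short argument in the form we need.

\begin{lemma}\label{L:Gdelta}
Every quasi-Polish space is homeomorphic to a $G_\delta$ subspace of $\Spec A$,
for a regular $k$-algebra $A$ of countable dimension.
\end{lemma}

\begin{proof}
Let $X$ be the space \eqref{Eq:QP}. Let $E$ be the set of pairs $(F,n)$, with
$F\subseteq\omega$ finite and $n<\omega$, such that $F_i\subseteq F$ implies
$F\in V_i$ for all $i<n$. We call $n$ the \emph{level} of the pair. Put
$(F,n)<(F',n')$ if $F\subseteq F'$ and $n<n'$.

The lattice of upper subsets of $E$ is distributive and algebraic, with
countably many compact elements. Its meet-irreducible elements are the
complements of the \emph{order ideals} (nonempty directed lower subsets) of
$E$. So by Theorem~\ref{T:Berg}, there is an algebra $A$ as in the statement
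whose spectrum is the space of order ideals of $E$, with basic open sets
$\{I\mid e\in I\}$ for $e\in E$. The order ideals with unbounded levels form a
$G_\delta$ subspace $X'$.

For $x\in X$, put $I(x)=\{(F,n)\in E\mid F\subseteq x\}$. Let $F\subseteq x$ be
finite and let $n<\omega$. For each $i<n$ with $F_i\subseteq x$, choose a
finite subset of $x$ that belongs to $V_i$, and add these subsets to $F$. We
obtain $F'\supseteq F$ with $(F',n)\in I(x)$. Hence $I(x)\in X'$, and $x$ is
the union of the first coordinates of the members of $I(x)$.

Conversely, let $I\in X'$, and let $x$ be the union of the first coordinates of
its members. As $I$ is directed, for every finite $F\subseteq x$ and every $n$
there is $(F',n')\in I$ with $F\subseteq F'$ and $n'>n$. Taking $F=F_i$ and
$n=i$ shows that $x\in X$. The same observation shows that $I=I(x)$.

Thus $x\mapsto I(x)$ is a bijection from $X$ onto $X'$. The basic open set
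given by $(F,n)$ corresponds to $\{x\in X\mid F\subseteq x\}$, and by the
second-to-last paragraph these sets, for $(F,n)\in E$, form a basis of $X$.
\end{proof}

\section{Primitive ideals of a skew group ring}

Fix a nonempty compact $T_0$ space $X$, a basis $\mathcal B$ of its topology,
and a countably infinite, locally finite group $G$ (for example, a direct sum
of two-element groups). Put $Z=X\times G$, and let $G$ act on $Z$ by
$h(p,g)=(p,hg)$.

Let $B$ be the commutative polynomial ring over $k$ in the variables
\[
t_U\ \ (U\in\mathcal B),\qquad s_z\ \ (z\in Z),\qquad y_n\ \ (n<\omega).
\]
For $z=(p,g)$, let $\fp_z$ be the prime ideal of $B$ generated by $s_z$ and all
$t_U$ with $p\notin U$. For a monomial $\mu$, let $U(\mu)$ be the intersection
of the sets $U$ such that $t_U$ divides $\mu$ (or $X$, if there are none), and
put
\[
Z(\mu)=(U(\mu)\times G)\setminus\{z\mid s_z\text{ divides }\mu\}.
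\]
As $\fp_z$ is generated by variables, we have, for every $f\in B$,
\begin{equation}\label{Eq:Zmu}
f\notin\fp_z\quad\text{if and only if}\quad
z\in Z(\mu)\text{ for some monomial $\mu$ of $f$}.
\end{equation}
Let $C$ be the localization of $B$ at the multiplicative set
$\Sigma=B\setminus\bigcup_{z\in Z}\fp_z$, and put $\fm_z=\fp_zC$.

\begin{lemma}\label{L:Max}
The ideals $\fm_z$ are pairwise distinct, and they are exactly the maximal
ideals of $C$.
\end{lemma}

\begin{proof}
The $\fp_z$ are pairwise incomparable, since $s_z\in\fp_{z'}$ only for $z'=z$.
So it suffices to prove that an ideal $I$ of $B$ contained in no $\fp_z$ meets
$\Sigma$.

By \eqref{Eq:Zmu}, the sets $Z(\mu)$, for $\mu$ a monomial of a member of $I$,
cover $Z$. The corresponding open sets $U(\mu)$ cover $X$, so finitely many of
them do. The sets $Z(\mu)$ for these finitely many monomials miss only finitely
many points of $Z$. Hence there are $f_1,\dots,f_r\in I$ such that the sets
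$Z(\mu)$, for $\mu$ a monomial of some $f_i$, cover $Z$.

Choose distinct variables $y_{n_1},\dots,y_{n_r}$ that occur in none of the
$f_i$. No monomials cancel in $f=\sum_iy_{n_i}f_i$, and
$Z(y_{n_i}\mu)=Z(\mu)$. Therefore $f\in I\cap\Sigma$.
\end{proof}

Let $G$ act on $B$ by $h(s_z)=s_{hz}$, fixing $k$ and the other variables. Then
$h(\fp_z)=\fp_{hz}$, so the action extends to $C$. Let $R$ be the skew group
ring of $G$ over $C$. Its elements are the finite sums $\sum_gc_gg$ with
$c_g\in C$, and $gc=g(c)g$.

\begin{lemma}\label{L:Ideals}
If $I$ is an ideal of $R$, then $I\cap C$ is $G$-invariant and
$I=\bigoplus_g(I\cap C)g$.
\end{lemma}

\begin{proof}
Invariance follows from $g(c)=gcg^{-1}$. We prove that all coefficients of an
element $x=\sum_gc_gg$ of $I$ belong to $I$, by induction on the number of
nonzero coefficients. After multiplying $x$ on the right by a group element, it
suffices to consider a nonzero coefficient $c_1$ at the identity. If it is the
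only one, there is nothing to prove. Otherwise, let $c_h\neq0$ with $h\neq1$,
and pick $z\in Z$. The element
\[
xs_z-s_{hz}x=\sum_gc_g(s_{gz}-s_{hz})g
\]
of $I$ has fewer nonzero coefficients than $x$. Hence $c_1(s_z-s_{hz})\in I$.
As $hz\neq z$, \eqref{Eq:Zmu} shows that $s_z-s_{hz}\in\Sigma$. So this
element is invertible, and $c_1\in I$.
\end{proof}

For $p\in X$, put
\[
K_p=\bigcap_{g\in G}\fm_{(p,g)},\qquad P_p=\bigoplus_{g\in G}K_p\,g.
\]
Since $G$ is infinite, $Z(\mu)$ meets $\{p\}\times G$ whenever $p\in U(\mu)$.
Thus, for $f\in B$,
\begin{equation}\label{Eq:Kp}
f\notin K_p\quad\text{if and only if}\quad
p\in U(\mu)\text{ for some monomial $\mu$ of $f$}.
\end{equation}

\begin{lemma}\label{L:Prim}
The primitive ideals of $R$ are exactly the $P_p$, for $p\in X$.
\end{lemma}

\begin{proof}
The $C$-module $\bigoplus_gC/\fm_{(p,g)}$ becomes an $R$-module if $h\in G$
sends $c+\fm_z$ to $h(c)+\fm_{hz}$. Its summands are pairwise non-isomorphic
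simple $C$-modules, so every nonzero submodule contains one of them. As $G$
permutes the summands transitively, the $R$-module is simple. Its annihilator
meets $C$ in $K_p$, so it equals $P_p$ by Lemma~\ref{L:Ideals}.

Conversely, let $P$ be the annihilator of a simple $R$-module $M$, and pick a
nonzero $m\in M$. By Lemma~\ref{L:Max}, there is $z=(p,g)$ with
$\Ann_C(m)\subseteq\fm_z$. The ideal $P\cap C$ is $G$-invariant and contained
in $\fm_z$, so it is contained in $K_p$. By Lemma~\ref{L:Ideals},
$P\subseteq P_p$.

Suppose that $P\neq P_p$. Then $P_pm=P_pRm=P_pM$ is a nonzero submodule, so
$m\in P_pm$. As $G$ is locally finite, there are a finite subgroup $H$ of $G$
and elements $c_h\in K_p$ with $m=\sum_{h\in H}c_hhm$. Consider the finitely
generated $C$-module $N=\sum_{h\in H}Chm$. For $h'\in H$, we have
\[
h'm=\sum_{h\in H}h'(c_h)\,h'hm\in K_pN,
\]
because $K_p$ is $G$-invariant. Hence $N=K_pN$. By Nakayama's Lemma, there is
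$c\in K_p$ with $(1-c)N=0$. Then $1-c\in\Ann_C(m)\subseteq\fm_z$ and
$c\in\fm_z$, a contradiction.
\end{proof}

We now compare the topologies. By \eqref{Eq:Kp}, $t_U\notin P_p$ if and only if
$p\in U$. As $X$ is $T_0$, the map $p\mapsto P_p$ is therefore a bijection from
$X$ onto $\Prim R$, and it is open. By Lemma~\ref{L:Ideals}, every ideal $I$ of
$R$ is generated by $I\cap B$. So $\{p\mid I\not\subseteq P_p\}$ is a union of
sets $U(\mu)$, again by \eqref{Eq:Kp}, and the map is continuous. Hence
$\Prim R$ is homeomorphic to $X$.

Finally, let $Y$ be any $T_0$ space. Add to it a point $\infty$ whose only
neighborhood is the whole space. This gives a compact $T_0$ space $X$ in which
$Y$ is open. In the ring $R$ constructed from $X$, choose an ideal $I$ such
that $D(I)\cap\Prim R$ corresponds to $Y$. By Proposition~\ref{P:Basic}(c),
$\Prim I$ is homeomorphic to $Y$. Together with Proposition~\ref{P:Basic}(b),
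this yields our first theorem.

\begin{theorem}\label{T:Prim}
A topological space is homeomorphic to the primitive spectrum of a ring if and
only if it is $T_0$. It is homeomorphic to the primitive spectrum of a unital
ring if and only if it is compact and $T_0$. In both cases the ring can be
chosen to be a $k$-algebra of cardinality at most $|X|+w+|k|+\aleph_0$, where
$X$ is the space and $w$ is its weight.\qed
\end{theorem}

\section{Triangular matrices over a regular ring}

In this section we fix a regular ring $A$ and a $G_\delta$ subset $X$ of
$\Spec A$. Choose ideals $J_1\supseteq J_2\supseteq\cdots$ of $A$ such that
\[
X=\{\fp\in\Spec A\mid J_n\not\subseteq\fp\text{ for all }n\geq1\}.
\]

For an ideal $I$ of $A$ and $n\geq1$, let $T_n(I)$ be the ring of strictly
upper triangular $2^n\times2^n$ matrices with entries in $I$. Rows and columns
are numbered from $0$ to $2^n-1$. We write $ae^n_{ij}$ for the matrix with $a$
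in position $(i,j)$ and zeros elsewhere. We identify $x\in T_n(A)$ with the
block diagonal matrix $\operatorname{diag}(x,x)\in T_{n+1}(A)$. This does not
change the set of nonzero entries. Inside the union of the $T_n(A)$, put
\[
R=\sum_{n\geq1}T_n(J_n).
\]
For $m,n\leq r$ and ideals $I$, $I'$, we have
\begin{equation}\label{Eq:Mult}
T_m(I)\,T_n(I')\subseteq T_r(I\cap I').
\end{equation}
So $R$ is a ring. It is locally nilpotent, since $T_n(A)^{2^n}=0$. For an ideal
$I$ of $A$, denote by $\wh I$ the ideal of all elements of $R$ whose entries
belong to $I$.

\begin{lemma}\label{L:Hat}
For all ideals $I$, $I'$ of $A$ and all $n\geq1$, the following hold.
\begin{itemize}
\item[\rm(a)] $\wh I=\sum_mT_m(I\cap J_m)$.
\item[\rm(b)] The map $I\mapsto\wh I$ preserves arbitrary sums, and
$\wh I\,\wh{I'}\subseteq\wh{I\cap I'}$.
\item[\rm(c)] $R^{2^n}\subseteq\wh{J_n}$.
\end{itemize}
\end{lemma}

\begin{proof}
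(a) Let $x=x_1+\dots+x_r\in\wh I$, with $x_m\in T_m(J_m)$. We argue by
induction on $r$, the case $r=1$ being trivial. The upper left block of $x_r$
of size $2^{r-1}$ is an element $y$ of
$T_{r-1}(J_r)\subseteq T_{r-1}(J_{r-1})$. Replacing $x_r$ by $x_r-y$ and
$x_{r-1}$ by $x_{r-1}+y$, we may assume that this block is zero. Then
$x'=x_1+\dots+x_{r-1}$ is the upper left block of $x$, so $x'\in\wh I$. Hence
$x_r=x-x'\in T_r(I\cap J_r)$, and the induction hypothesis applies to $x'$. The
reverse inclusion is obvious.

(b) The first statement follows from (a), because $I\cap J_m=IJ_m$ by
\eqref{Eq:Reg}. The second follows from \eqref{Eq:Mult}.

(c) Every element of $R$ is congruent modulo $\wh{J_n}$ to an element of
$R\cap T_n(A)$.
\end{proof}

The next lemma says that, up to nilpotence, an ideal of $R$ is determined by
the entries of its elements.

\begin{lemma}\label{L:Key}
Let $x\in R\cap T_n(A)$, let $a$ be an entry of $x$, and put $m=n+2$ and
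$\ell=2^{m+1}$. Then $\wh I^{\,\ell}\subseteq RxR$ for every ideal
$I\subseteq J_m\cap\langle a\rangle$.
\end{lemma}

\begin{proof}
We may assume that $a$ occurs in position $(i,j)$, with $i<j<2^n$. As a matrix
of size $2^m$, $x$ has the entry $a$ in position $(2^n+i,2^n+j)$, and
$0<2^n+i<2^n+j<2^m-1$. For $b,c\in J_m$, we get
\[
(be^m_{0,\,2^n+i})\,x\,(ce^m_{2^n+j,\,2^m-1})=bac\,e^m_{0,\,2^m-1},
\]
and both outer factors belong to $R$. By \eqref{Eq:Reg},
$J_maJ_m=J_m\langle a\rangle J_m=J_m\cap\langle a\rangle$. Therefore
\begin{equation}\label{Eq:Corner}
de^m_{0,\,2^m-1}\in RxR\qquad\text{for all }d\in I.
\end{equation}

Now let $r\geq m$, and let $u<v<2^r$ with $v-u\geq\ell$. If $q$ is least such
that $u<q2^m$, then $(q+1)2^m-1\leq u+\ell-1<v$. Viewed in size $2^r$, the
matrix in \eqref{Eq:Corner} has the entry $d$ in position
$(q2^m,(q+1)2^m-1)$. So for $b,c\in J_r$,
\[
(be^r_{u,\,q2^m})\,(de^m_{0,\,2^m-1})\,(ce^r_{(q+1)2^m-1,\,v})=bdc\,e^r_{uv}.
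\]
As $J_rIJ_r=I\cap J_r$, we conclude that
\begin{equation}\label{Eq:Far}
(I\cap J_r)e^r_{uv}\subseteq RxR\qquad
\text{whenever $r\geq m$ and $v-u\geq\ell$}.
\end{equation}

By Lemma~\ref{L:Hat}(a), $\wh I^{\,\ell}$ is additively generated by products
$y_1\cdots y_\ell$ with $y_i\in T_{n_i}(I\cap J_{n_i})$. Let $r$ be the maximum
of $m,n_1,\dots,n_\ell$. The entries of such a product belong to $I\cap J_r$:
either $r=m$ and $I\subseteq J_m$, or one of the factors has its entries in
$J_r$. As a product of $\ell$ strictly upper triangular matrices of size $2^r$,
it has nonzero entries only in positions $(u,v)$ with $v-u\geq\ell$. So it
belongs to $RxR$ by \eqref{Eq:Far}.
\end{proof}

\begin{lemma}\label{L:NotNil}
Let $\fp\in X$, and let $I$ be an ideal of $A$ with $I\not\subseteq\fp$. Then
$\wh I^{\,N}\not\subseteq\wh\fp$ for every $N\geq1$.
\end{lemma}

\begin{proof}
Choose $r$ with $2^r>N$. The ideal $H=I\cap J_r$ is not contained in $\fp$, and
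\[
He^r_{0N}=(He^r_{01})(He^r_{12})\cdots(He^r_{N-1,N})\subseteq\wh I^{\,N}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{L:Primes}
The prime ideals of $R$ are exactly the $\wh\fp$, for $\fp\in X$.
\end{lemma}

\begin{proof}
Let $\fp\in X$. By Lemma~\ref{L:NotNil} with $I=A$, the ideal $\wh\fp$ is
proper. Let $x,y\in R\setminus\wh\fp$. Choose $n$ with $x,y\in T_n(A)$, and
entries $a$ of $x$ and $b$ of $y$ outside $\fp$. The ideal
$I=J_{n+2}\cap\langle a\rangle\cap\langle b\rangle$ is not contained in $\fp$.
By Lemma~\ref{L:Key}, $(RxR)(RyR)$ contains a power of $\wh I$. By
Lemma~\ref{L:NotNil}, it is not contained in $\wh\fp$. So $\wh\fp$ is prime.

Conversely, let $Q$ be a prime ideal of $R$. By Lemma~\ref{L:Hat}(b), there is
a largest ideal $\fp$ of $A$ with $\wh\fp\subseteq Q$. By
Lemma~\ref{L:Hat}(c), no $J_n$ is contained in $\fp$; in particular, $\fp$ is
proper. If $II'\subseteq\fp$, then
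$\wh I\,\wh{I'}\subseteq\wh{I\cap I'}\subseteq Q$, so $I\subseteq\fp$ or
$I'\subseteq\fp$. Hence $\fp\in X$.

Let $x\in Q$, and let $a$ be an entry of $x$. By Lemma~\ref{L:Key}, there is
$m$ such that $Q$ contains a power of $\wh I$, where
$I=J_m\cap\langle a\rangle$. Thus $\wh I\subseteq Q$, that is,
$I\subseteq\fp$. Since $J_m\not\subseteq\fp$, we get $a\in\fp$. Therefore
$Q=\wh\fp$.
\end{proof}

For $\fp\in X$ and an ideal $I$ of $A$, Lemma~\ref{L:NotNil} shows that
$\wh I\subseteq\wh\fp$ if and only if $I\subseteq\fp$. So $\fp\mapsto\wh\fp$ is
an open bijection from $X$ onto $\Spec R$. It is also continuous, because
$x\notin\wh\fp$ means that some entry of $x$ lies outside $\fp$. We have
obtained the following result.

\begin{proposition}\label{P:Gdelta}
Every $G_\delta$ subspace of the prime spectrum of a regular ring $A$ is
homeomorphic to the prime spectrum of a locally nilpotent ring $R$ with
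$|R|\leq|A|+\aleph_0$. If $A$ is a $k$-algebra, then so is $R$.\qed
\end{proposition}

Combining this with Lemma~\ref{L:Gdelta} and Proposition~\ref{P:Nec}, we reach
our second theorem.

\begin{theorem}\label{T:Spec}
A topological space is homeomorphic to the prime spectrum of a countable ring
if and only if it is quasi-Polish. The ring can be chosen to be a locally
nilpotent algebra over any given countable field.\qed
\end{theorem}

\section{The diamond and three idempotents}

We now return to the lattices studied in \cite{PTW}. Denote the atoms of $M_3$
by $u_0$, $u_1$, $u_2$, with indices modulo $3$, and let $\Gamma$ be its
automorphism group, of order six. In this section, sublattices and
homomorphisms respect the bounds, and $\mathbf 2=\{0,1\}\subseteq M_3$.

Choose three distinct lines $\ell_0$, $\ell_1$, $\ell_2$ in $k^2$. Define a
one-to-one map $\eps$ from $M_3$ to the $2\times2$ matrices over $k$ as
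follows: $\eps(0)=0$, $\eps(1)=1$, and $\eps(u_i)$ is the idempotent with image
$\ell_i$ and kernel $\ell_{i-1}$.

\begin{lemma}\label{L:Triang}
For every proper sublattice $K$ of $M_3$, there is a basis of $k^2$ in which
all $\eps(x)$, for $x\in K$, are upper triangular. The two diagonal entries
define homomorphisms $K\to\mathbf 2$, and every homomorphism $K\to\mathbf 2$
arises in this way.
\end{lemma}

\begin{proof}
The lattice $K$ is contained in some $\{0,u_i,u_{i+1},1\}$. On $\ell_i$, the
matrix $\eps(u_i)$ acts as $1$ and $\eps(u_{i+1})$ acts as $0$. On
$k^2/\ell_i$, they act as $0$ and $1$, respectively.
\end{proof}

Fix a nontrivial bounded lattice $L$ in the variety generated by $M_3$. This
variety is locally finite, and by J\'onsson's Lemma \cite{Jons} its subdirectly
irreducible members are $\mathbf 2$ and $M_3$. Let $X$ be the set of kernels of
homomorphisms from $L$ onto $\mathbf 2$ or $M_3$. These congruences are
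maximal, hence meet-prime, and every congruence is an intersection of them. So
the sets $\{P\in X\mid\theta\not\subseteq P\}$, for $\theta\in\Con L$, form a
topology on $X$, and $\Op(X)\cong\Con L$.

If $Y$ is a finite sublattice of $L$ and $\theta$ is a maximal congruence of
$Y$, then
\begin{equation}\label{Eq:Nbd}
N(Y,\theta)=\{P\in X\mid P\cap Y^2\subseteq\theta\}\quad\text{is open}.
\end{equation}
Indeed, $\Con Y$ is Boolean, as $Y$ is finite and modular. If $(x,y)$ generates
the atom complementary to $\theta$, then
$N(Y,\theta)=\{P\mid(x,y)\notin P\}$.

Let $H\subseteq M_3^L$ be the Boolean space of all homomorphisms
$L\to M_3$, and let $H^*$ be the open subset of surjective ones. The group
$\Gamma$ acts on $H$ by composition, freely on $H^*$. Put
$W=\bigoplus_{\sigma\in\Gamma}k^2$. For $x\in L$, define
\[
e_x\colon H\to\operatorname{End}W,\qquad
e_x(\varphi)=\bigoplus_{\sigma\in\Gamma}\eps(\sigma\varphi(x)).
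\]
Let $\Gamma$ act on $W$ by sending the summand indexed by $\sigma$ identically
to the one indexed by $\sigma\tau^{-1}$, for $\tau\in\Gamma$. Then $e_x$ is
locally constant and \emph{equivariant}, that is,
$e_x(\tau\varphi)=\tau e_x(\varphi)\tau^{-1}$.

Let $R_0$ be the $k$-algebra generated by the $e_x$, under pointwise
operations. Let $I$ be the set of all locally constant equivariant functions
$H\to\operatorname{End}W$ that vanish outside $H^*$. Then $R=R_0+I$ is a unital
algebra, and $I$ is an ideal of it.

For $P\in X$, choose a homomorphism $\varphi$ onto $\mathbf 2$ or $M_3$ with
kernel $P$, and put $Q_P=\{f\in R\mid f(\varphi)=0\}$. By equivariance, this
does not depend on the choice of $\varphi$.

\begin{lemma}\label{L:M3Primes}
The prime ideals of $R$ are exactly the $Q_P$, for $P\in X$.
\end{lemma}

\begin{proof}
The set $H^*$ is covered by clopen subsets $U\subseteq H^*$ of $H$ whose six
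translates are disjoint: prescribe the values at three elements that are sent
to the three atoms. For such a $U$, the indicator function $c_U$ of $\Gamma U$
is a central idempotent of $R$. The ring $c_UR$ is isomorphic to the ring of
all locally constant functions $U\to\operatorname{End}W$. Hence evaluation at
$\varphi\in H^*$ maps $R$ onto $\operatorname{End}W$. Evaluation at a
homomorphism onto $\mathbf 2$ maps $R$ onto the scalars. So each $Q_P$ is
maximal.

Let $Q$ be a prime ideal. Suppose first that $I\not\subseteq Q$. The elements
of $I$ have compact support in $H^*$, so $c_U\notin Q$ for some $U$. Then
$1-c_U\in Q$, and $Q$ comes from a prime ideal of $c_UR$. Thus it is the kernel
of the evaluation at a point of $U$.

Suppose now that $I\subseteq Q$. By Lemma~\ref{L:Triang}, for each
$\varphi\in H\setminus H^*$ we can choose bases in the summands of $W$ so that
every $f(\varphi)$, for $f\in R$, is block diagonal with upper triangular
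$2\times2$ blocks. Let $I'$ be the ideal of those $f$ for which the diagonal
entries of all these matrices vanish. Then $(I')^2\subseteq I$, so
$I'\subseteq Q$. The algebra $R/I'$ is commutative and generated by the
idempotents $e_x$. By Lemma~\ref{L:Triang}, it satisfies
\[
e_{x\wedge y}=e_xe_y,\qquad e_{x\vee y}=e_x+e_y-e_xe_y.
\]
Therefore $R/Q=k$, and $x\mapsto e_x+Q$ is a homomorphism $\varphi$ from $L$
onto $\mathbf 2$. The quotient map $R\to R/Q$ agrees with the evaluation at
$\varphi$ on $I$ and on all $e_x$, so the two maps have the same kernel.
\end{proof}

\begin{lemma}\label{L:M3Top}
The map $P\mapsto Q_P$ is a homeomorphism from $X$ onto $\Spec R$.
\end{lemma}

\begin{proof}
We have $(x,y)\in P$ if and only if $e_x-e_y\in Q_P$. So the map is one-to-one
and open. To prove continuity, let $f\in R\setminus Q_P$, and let $\varphi$ be
a homomorphism onto $\mathbf 2$ or $M_3$ with kernel $P$. Write $f=f_0+f_1$,
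with $f_0\in R_0$ and $f_1\in I$. By compactness, there is a finite sublattice
$Y$ of $L$ such that
\begin{itemize}
\item[(i)] $f_0$ is a polynomial in the $e_y$, for $y\in Y$;
\item[(ii)] $f_1(\psi)$ depends only on the restriction of $\psi$ to $Y$, and
vanishes unless $\psi(Y)=M_3$;
\item[(iii)] $\varphi(Y)=\varphi(L)$.
\end{itemize}
Put $\theta=P\cap Y^2$. By \eqref{Eq:Nbd}, it suffices to prove that
$f(\psi)\neq0$ whenever the kernel of $\psi\in H$ belongs to $N(Y,\theta)$. For
such a $\psi$, there is a homomorphism $\chi$ from $K=\psi(Y)$ onto
$\varphi(L)$ such that $\varphi=\chi\psi$ on $Y$.

If $\varphi(L)=M_3$, then $K=M_3$ and $\chi\in\Gamma$. By (i), (ii), and
equivariance, $f(\psi)$ is conjugate to $f(\varphi)$, so it is nonzero.

If $\varphi(L)=\mathbf 2$, then $f(\varphi)=f_0(\varphi)$ is a nonzero scalar
$\lambda$. Moreover $K\neq M_3$, so $f(\psi)=f_0(\psi)$. By (i) and
Lemma~\ref{L:Triang}, applied to $\chi$, the block of $f_0(\psi)$ indexed by
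the identity of $\Gamma$ has $\lambda$ as an eigenvalue. Again
$f(\psi)\neq0$.
\end{proof}

As $\dim W=12$, we have established the following.

\begin{theorem}\label{T:M3}
Let $L$ be a bounded lattice, of any cardinality, in the variety generated by
$M_3$. Then $\Con L$ is isomorphic to the lattice of semiprime ideals of a
unital $k$-algebra that satisfies all polynomial identities of the
$12\times12$ matrices over $k$.\qed
\end{theorem}

\section{Applications to distributive lattices and to local rings}

We first translate Theorem~\ref{T:Prim} into the language of lattices. Every
spatial lattice is isomorphic to $\Op(X)$ for a $T_0$ space $X$, and $X$ is
compact exactly when the largest element of $\Op(X)$ is compact. So
Proposition~\ref{P:Basic}(a) gives the following.

\begin{corollary}\label{C:AllDistr}
A lattice is isomorphic to the lattice of semiprimitive ideals of a ring if and
only if it is spatial. The ring can be chosen unital if and only if, in
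addition, the largest element is compact. In particular, every distributive
algebraic lattice is the lattice of semiprimitive ideals of a
$k$-algebra.\qed
\end{corollary}

\begin{remark}
This is consistent with the negative results of \cite{PTW,RTW}. Their uniform
refinement properties rely on the compactness of principal ideals. The least
semiprimitive ideal containing a given element need not be compact in the
lattice of semiprimitive ideals. For instance, the product $t_Ut_V$ of
Section~2 determines the open set $U\cap V$, which may be non-compact even when
$U$ and $V$ are compact.
\end{remark}

\begin{corollary}
Let $F$ be a free bounded lattice on at least $\aleph_2$ generators in the
variety generated by $M_3$. Then $\Con F$ is the lattice of semiprime ideals of
a unital ring with a polynomial identity. The prime spectrum of this ring is
not homeomorphic to the prime spectrum of any regular ring.
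\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:M3}. A regular ring with the same prime spectrum would
have ideal lattice isomorphic to $\Con F$, which is excluded by
\cite[Corollary~4.3]{PTW}.
\end{proof}

The lattices of open sets of quasi-Polish spaces are exactly the countably
presented frames \cite{Heck}. Thus Theorem~\ref{T:Spec} gives the counterpart
of Bergman's Theorem for arbitrary countable rings.

\begin{corollary}
A lattice is isomorphic to the lattice of semiprime ideals of a countable ring
if and only if it is a countably presented frame.\qed
\end{corollary}

The two kinds of spectra behave differently even for countable rings. The space
of rationals is the primitive spectrum of a countable ring, by
Theorem~\ref{T:Prim}. It is not a Baire space, so it is not the prime spectrum
of a countable ring.

Theorem~\ref{T:Spec} also has a unital form. Recall that a unital ring is
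\emph{local} if its non-invertible elements form an ideal.

\begin{corollary}\label{C:Local}
A space is homeomorphic to the prime spectrum of a countable local ring if and
only if it is quasi-Polish and has a point lying in the closure of every point.
\end{corollary}

\begin{proof}
The maximal ideal of a local ring contains every prime ideal, so the condition
is necessary by Proposition~\ref{P:Nec}.

Conversely, let $X$ be quasi-Polish, and let $\infty$ lie in the closure of
every point. The only neighborhood of $\infty$ is $X$, and $\{\infty\}$ is
closed because $X$ is $T_0$. So $X\setminus\{\infty\}$ is quasi-Polish. By
Theorem~\ref{T:Spec}, it is homeomorphic to $\Spec R$ for a countable, locally
nilpotent algebra $R$ over a countable field $k$. The algebra $k\oplus R$,
obtained by adjoining a unit, is local with maximal ideal $R$. By
Proposition~\ref{P:Basic}(c), its prime spectrum consists of an open copy of
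$\Spec R$ and one more point, whose only neighborhood is the whole space.
\end{proof}

Proposition~\ref{P:Gdelta} is not restricted to countable rings. Combined with
the representation theorems of \cite{We00} and \cite{Ruzi} recalled in the
Introduction, it yields the following.

\begin{corollary}
Let $D$ be a distributive algebraic lattice whose compact elements either form
a sublattice or number at most $\aleph_1$. Then every $G_\delta$ subspace of
the spectrum of $D$ is homeomorphic to the prime spectrum of a ring.\qed
\end{corollary}

Two questions are left open. We have not decided whether every distributive
algebraic lattice is the lattice of \emph{semiprime} ideals of a ring;
Theorem~\ref{T:M3} shows that the examples of \cite{PTW} in the variety of
$M_3$ do not refute this. Nor have we decided whether every compact
quasi-Polish space, for example the unit interval, is the prime spectrum of a
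countable \emph{unital} ring. By Corollary~\ref{C:Local}, every quasi-Polish
space becomes one after the addition of a single closed point.

\end{document}
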